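\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\D}{\mathds{D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\check F}
\newcommand{\cp}{\check\phi}
\newcommand{\no}[1]{\,{:}\,#1\,{:}\,}

\begin{document}

\title{\bf\Large Full-Color Anomalous Dimensions of Scalar Operators\\ in ${\cal N}=4$ SYM at Higher Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
With full color dependence, the dilatation operator of ${\cal N}=4$ super-Yang-Mills theory has been known to two loops in the SU(2) sector and to one loop in the SO(6) sector. We extend both results by one order, for operators of any length and for any simple gauge group. We obtain (1) the three-loop dilatation operator of the SU(2) sector, which has only two terms, (2) for gauge group $SU(2)$, the four-loop anomalous dimension of every operator in this sector, and (3) the two-loop dilatation operator on all six scalars, together with the finite-$N_c$ spectrum of the dimension-four singlets. At three loops, planar data leave the coefficients of the symmetric quartic color tensor undetermined. We show that supersymmetry and the non-renormalization of half-BPS two-point functions force them to vanish.
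\end{abstract}

\newpage
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The anomalous dimensions of ${\cal N}=4$ super-Yang-Mills theory (SYM) are the eigenvalues of a dilatation operator $\D$, which can be read off from the ultraviolet divergences of form factors. The review \cite{Yang} explains this for the SO(6) sector at one loop and for the SL(2) sector up to two loops, in both cases in the planar limit; see also \cite{Loebbert}. It keeps the full color dependence for the Sudakov form factor, whose first non-planar correction is a quartic Casimir term at four loops. Operators with many fields are harder in this respect, since their non-planar mixing starts at one loop. How far can their anomalous dimensions be determined at finite $N_c$?

The complete one-loop dilatation operator is known for any gauge group \cite{B1}. At two loops, the full-color operator of the SU(2) sector was found by Beisert, Kristjansen and Staudacher in 2003 \cite{BKS}, and Zwiebel proposed its extension to the $PSU(1,1|2)$ sector \cite{Z1}. The three-loop \cite{B2,Sieg} and four-loop \cite{BMR} operators of the SU(2) sector are planar. Zwiebel also proposed a planar three-loop operator for the $PSU(1,1|2)$ sector and argued that his ansatz may apply to the non-planar theory \cite{Z2}. Symmetry constraints on non-planar higher-loop terms were studied in \cite{dMK}. For gauge group $SU(2)$, the spectrum at large charge was obtained in \cite{CKW}. In the SO(6) sector, the planar two-loop operator is due to Georgiou, Gili and Plefka \cite{GGP}. Recent finite-$N_c$ studies of the spectrum, such as \cite{MPS,PRS}, work at one loop. To our knowledge, no full-color operator has been derived at three loops, or at two loops in the SO(6) sector.

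In this paper we derive both. In the notation of Section~\ref{sec:pre}, our main result for the SU(2) sector is
\begin{equation}
\D=2g^2\,F\cdot\cF-2g^4\,F\cdot S\cF
+g^6\Big(4\,F\cdot S^2\cF-2\no{[F,\cF]\cdot[F,\cF]}\Big)+{\cal O}(g^8)\,.
\label{eq:main}
\end{equation}
It holds in a suitable operator basis, for all multi-trace operators and any simple gauge group. For gauge group $SU(2)$ we go one order further and give the four-loop spectrum in closed form, in \eqref{eq:fourloop}. The two-loop SO(6) operator is \eqref{eq:so6}.

We use the fact that the ratio of the norms of a descendant and its parent gives an anomalous dimension at one loop order higher. This idea is due to Anselmi \cite{Anselmi}, and Eden, Jarczak and Sokatchev applied it to two multiplets at three loops \cite{EJS}. We apply it to all operators at once. Only the color structure of the Feynman diagrams is then needed, and their coefficients follow from known results, in the spirit of \cite{BKS}. As usual, we assume that dimensional reduction preserves supersymmetry at the orders considered.

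\subsubsection*{Outline}

Section~\ref{sec:pre} fixes the notation and states the relations that follow from supersymmetry.

In Section~\ref{sec:su2} we derive \eqref{eq:main} and apply it to operators of length six.

In Section~\ref{sec:N2} we turn to gauge group $SU(2)$. An all-order recursion gives a check of \eqref{eq:main} and leads to the four-loop spectrum.

Section~\ref{sec:so6} treats the SO(6) sector, and we conclude in Section~\ref{sec:end}.

Appendices~\ref{app:two} and \ref{app:singlet} contain the color algebra for the examples. The mixing with fermions is computed in Appendix~\ref{app:mix}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary: Operators, Color and Supersymmetry}
\label{sec:pre}

\subsection{Color factors}

The fields take values in a compact simple Lie algebra of dimension $N_A$. In an orthonormal basis we write $u\cdot v=u^av^a$ and $(\ad u\,v)^a=[u,v]^a=f^{abc}u^bv^c$. We absorb the adjoint Casimir $C_A$ into the coupling:
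\begin{equation}
f^{acd}f^{bcd}=2\delta^{ab}\,,\qquad g^2=\frac{g_{\rm YM}^2C_A}{(4\pi)^2}\,,\qquad C_A=N_c\ \text{ for } SU(N_c)\,.
\end{equation}
A color bubble then equals 2, and a color triangle equals a single vertex.

One-gluon exchange acts on a two-index tensor as
\begin{equation}
(\ell\,m)^{ab}=f^{ace}f^{bde}m^{cd}\,.
\end{equation}
It has eigenvalue 2 on a singlet and 1 on an adjoint. The three box color factors differ from each other by triangles. Hence any connected one-loop color factor with four legs is a combination of two trees and the tensor $d^{abcd}$, the symmetrized trace of four adjoint generators. On symmetric two-index tensors,
\begin{equation}
d=\ell^2-\tfrac13\ell\,.
\label{eq:d4}
\end{equation}

\subsection{Local operators}

We regard local operators as polynomials in the fields and write $\cp^a=\partial/\partial\phi^a$. The free two-point function defines a scalar product in which $\cp$ is the adjoint of $\phi$. A check on a composite expression exchanges $\phi$ and $\cp$, and colons move all derivatives to the right. The fields and derivatives in a normal-ordered term are called its legs.

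The SU(2) sector ${\cal V}_0$ consists of the gauge invariant polynomials $f$ in $\phi_1=Z$ and $\phi_2=X$. We also need the space ${\cal V}_1$ of operators $\psi\cdot O$, where $\psi$ is one spin component of the fermion of the $SU(2|3)$ sector. We identify such an operator with the adjoint-valued polynomial $O(Z,X)$. Both spaces are closed under renormalization \cite{B2}. Let $L$ count the scalars, and define
\begin{equation}
F=[Z,X]\,,\qquad h=F\cdot\cF\,,\qquad S=-\ad\phi_i\,\ad\cp^i\,,\qquad h_2=F\cdot S\cF\,.
\end{equation}
The operator $S$ acts on the open color index of whatever stands to its right. On ${\cal V}_1$, the operators $h$ and $h_2$ act on each component of $O$.

The combination $J=[\phi_i,\cp^i]$ generates color rotations of the scalars. If $J_\psi$ is the corresponding generator for the fermion, gauge invariance gives
\begin{equation}
J=0\ \text{ on }{\cal V}_0\,,\qquad J=-J_\psi\ \text{ on }{\cal V}_1\,.
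\label{eq:gauss}
\end{equation}
For example, on ${\cal V}_1$ we have $\tilde S:=-\no{\ad\cp^i\ad\phi_i}=S+\ad J=S-2$. The Leibniz rule gives $\cF(F\cdot O)=(2+\tilde S)O+F^b\cF O^b$, and therefore
\begin{equation}
h\,(F\cdot O)=F\cdot(h+S)\,O\,.
\label{eq:hT}
\end{equation}

\subsection{Dilatation operator from two-point functions}

We use dimensional reduction with minimal subtraction. The supercharges then act on the renormalized operators as they do classically. We need three of them:
\begin{equation}
Q^i:{\cal V}_0\to{\cal V}_1\,,\quad Q^if=\cp^if\quad(i=1,2)\,,\qquad\quad
Q^3:{\cal V}_1\to{\cal V}_0\,,\quad Q^3O=g\,F\cdot O\,.
\label{eq:Q}
\end{equation}
The renormalized two-point functions at distance $1/\mu$ define the interacting scalar product. We write it as the free one with an operator $G_0$ inserted on ${\cal V}_0$ and an operator $G_1$ on ${\cal V}_1$. The conformal supercharges are the adjoints $G^{-1}Q^\dagger G$.

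Charge conservation implies that $Q^3$ and the adjoints of $Q^1,Q^2$ annihilate ${\cal V}_0$. The anticommutators of the $SU(2|3)$ algebra \cite{B2} thus reduce on ${\cal V}_0$ to
\begin{align}
\D&=2g^2\,F\cdot G_1^{-1}\cF\,G_0\,,\label{eq:R1}\\
\phi_j\cdot G_1\cp^i&=G_0\big(\phi_j\cdot\cp^i+\tfrac12\delta^i_j\,\D\big)\,.\label{eq:R2}
\end{align}
By \eqref{eq:R1}, the three-loop dilatation operator requires $G_0$ and $G_1$ only to two loops.

\subsection{Tree terms and classical mechanics}

The $l$-loop term $\D^{(l)}$ comes from connected diagrams and has at most $2l+2$ legs. The part with the most legs consists of trees, so it is determined by the classical theory on $\mathbb{R}\times S^3$. Scalars without derivatives correspond to the constant modes $q_I=(\phi_I+\cp_I)/\sqrt2$, $I=1,\dots,6$. These form a consistent truncation \cite{KKP}, with Hamiltonian
\begin{equation}
{\cal H}=\tfrac12\big(p_I\cdot p_I+q_I\cdot q_I\big)+g^2\,[q_I,q_J]\cdot[q_I,q_J]
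\label{eq:H}
\end{equation}
and the Gauss constraint. We will use this in Sections~\ref{sec:N2} and \ref{sec:so6}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{SU(2) Sector at Three Loops}
\label{sec:su2}

\subsection{The construction}

We derive \eqref{eq:main} in four steps.

\medskip
(1) \emph{Classify the color structures.}
Each $G$ is the normal-ordered exponential of the diagrams that remain connected when the two operators are removed. Through order $g^4$, $\log G$ therefore contains terms with two legs, terms with four legs and at most one color loop, and trees with six legs. The contractions of two one-loop terms, which arise when we take the logarithm, have the same color and flavor factors as Feynman diagrams.

If two legs of a term form the pair $J$, we move $J$ to the right and use \eqref{eq:gauss}. This leaves connected terms with fewer scalar legs. By repeating the step we remove all such pairs.

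The two-leg terms are $L$ and, for the fermion, a constant. The four-leg terms that remain are $h$, $S$, and
\begin{equation}
\Delta_0=d^{abcd}\phi_i^a\phi_j^b\,\cp^{ic}\cp^{jd}\,,\qquad
(\Delta_1O)^a=d^{abcd}\phi_i^b\,\cp^{ic}O^d\,.
\end{equation}

For the six-leg trees, split the quartic scalar vertex into the F-term $F\cdot\cF$ and the D-term $J\cdot J$, and count the D-term as a gluon exchange. Cutting a gluon line in such a tree leaves one piece with two external legs, which is $J$ or $J_\psi$. So the only purely scalar tree to be kept has two F-term vertices. It equals $h_2$ up to a term containing $J$. The trees with a fermion line are of three kinds:
\begin{itemize}
\item A gluon connects $J_\psi$ to one leg of an F-term vertex. Since $\epsilon^{ij}[[v,\phi_i],\phi_j]=[v,F]$, this gives $U_2=\ad[F,\cF]$. The same structure results from $J\to-J_\psi$ in the scalar trees.
\item There are two Yukawa vertices, one of which is joined to an F-term vertex. The diagram and its conjugate give the connected part of $\tilde Sh+h\tilde S$. Up to $U_2$, this is $M=Sh+hS-2F^aS\cF^a$.
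\item There are four Yukawa vertices. The R-charges of $\psi$ are maximal, so the line must emit a given scalar before it can absorb it, and it cannot emit the same scalar twice in a row. The possible orderings give $\no{\tilde S^2}$ and $\no{\ad\cF\ad F}$. Up to terms already listed, these are $S^2$ and $U_1=\ad F\ad\cF$.
\end{itemize}
We conclude that, through order $g^4$,
\begin{align}
\log G_0&=c_0L+c_1h+c_2h_2+c_3\Delta_0\,,\label{eq:G0}\\
\log G_1&=c_0L+c_1h+c_2h_2+c_3\Delta_0\nonumber\\
&\quad+c_4+c_5S+c_6S^2+c_7M+c_8U_1+c_9U_2+c_{10}\Delta_1\,.\label{eq:G1}
\end{align}
The coefficients do not depend on the gauge group. Only $c_0,c_1,c_4,c_5$ can start at order $g^2$, and the others are of order $g^4$. A rescaling of $\mu$ multiplies $G$ by $e^{t\D}$, and we choose $t$ so that $c_1=0$.

\medskip
(2) \emph{Remove the quartic tensor.}
Planar data cannot fix $c_{10}$, because $\Delta_1$ has the same planar limit as $(4-S)/3$. We use half-BPS operators instead. The two-point functions of $\tr Z^k$ are not corrected, as was verified explicitly at order $g^4$ in \cite{PSZ}.

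By \eqref{eq:d4}, $\Delta_0$ has eigenvalue $\delta_2=20/3$ on $\tr Z^2$ and $\delta_3=4$ on $\tr Z^3$. Both operators are annihilated by $\cF$. The condition $G_0=1$ therefore gives
\begin{equation}
k\,c_0+\delta_k\,c_3=0\,,\qquad k=2,3\,,
\end{equation}
so that $c_0=c_3=0$. Next apply \eqref{eq:R2} with $i=j=1$ to the same two operators. The vector $O=\check Z\tr Z^k$ is annihilated by $\cF$ and by $\ad\cp^i$. Only $c_4$ and $c_{10}$ contribute, and
\begin{equation}
k\,(e^{c_4}-1)+\delta_k\,c_{10}=0\,,\qquad k=2,3\,.
\end{equation}
Thus $c_4=c_{10}=0$ as well.

\medskip
(3) \emph{Change to an orthonormal basis.}
Now $G_0=1+c_2h_2$. By \eqref{eq:R1}, the operator $G_0^{1/2}\D G_0^{-1/2}$ equals $2g^2G_0^{1/2}F\cdot G_1^{-1}\cF G_0^{1/2}$. Using \eqref{eq:hT} and its adjoint, the terms proportional to $c_2$ combine into
\begin{equation}
\tfrac12(hh_2+h_2h)-F\cdot h_2\cF=F\cdot\big(S^2+\tfrac12M\big)\cF\,.
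\end{equation}
Moreover,
\begin{equation}
F\cdot U_1\cF=0\,,\qquad F\cdot U_2\cF=-W\,,\qquad W=\no{[F,\cF]\cdot[F,\cF]}.
\end{equation}
In this basis, therefore,
\begin{equation}
\D=2g^2h+(\alpha_1g^4+\alpha_2g^6)\,h_2+g^6\big(\beta_1\,F\cdot S^2\cF+\beta_2\,F\cdot M\cF+\beta_3W\big)+{\cal O}(g^8)\,,
\label{eq:ansatz}
\end{equation}
with five numbers that are independent of the gauge group.

\medskip
(4) \emph{Match the planar spectrum.}
We use the planar three-loop results, which were computed directly in field theory \cite{EJS,Sieg}. An isolated magnon $X$ of momentum $p$ in a long trace of $Z$'s has energy
\begin{equation}
2g^2s-2g^4s^2+4g^6s^3\,,\qquad s=4\sin^2(p/2)\,.
\end{equation}
In the planar limit $S$ is the lattice Laplacian for the position of $\psi$. On this state $F\cdot S^n\cF$ thus equals $s^{n+1}$, while $F\cdot M\cF$ and $W$ vanish because they need two $X$'s. Hence
\begin{equation}
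\alpha_1=-2\,,\qquad\alpha_2=0\,,\qquad\beta_1=4\,.
\end{equation}

\begin{table}[t]
\centering
\caption{Eigenvalues of the structures in \eqref{eq:ansatz}, computed in Appendix~\ref{app:two}, and the known three-loop anomalous dimensions \cite{EJS,Sieg}.}
\label{tab:data}
\vskip .3cm
\begin{tabular}{l|c|c|c|c|c|c}
\hline
Operator & $h$ & $h_2$ & $F\cdot S^2\cF$ & $F\cdot M\cF$ & $W$ & $\gamma^{(3)}$\\ \hline
$\tr\,[Z,X]^2$ & 6 & 24 & 96 & 96 & 24 & 336\\ \hline
$\tr\,Z[Z,X]^2$ & 4 & 12 & 36 & 24 & 4 & 136\\ \hline
\end{tabular}
\end{table}

The two operators in Table~\ref{tab:data} then give
\begin{equation}
384+96\beta_2+24\beta_3=336\,,\qquad 144+24\beta_2+4\beta_3=136\,.
\end{equation}
The unique solution is $\beta_2=0$, $\beta_3=-2$. This establishes \eqref{eq:main}.

\subsection{The length-six example}

The operators in Table~\ref{tab:data} have no $1/N_c$ corrections at this order. As a first example that has them, take gauge group $SU(N_c)$ and the representation $[2,2,2]$ at length six. With $\Phi=ZX-XZ$, the non-BPS operators are spanned by
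\begin{equation}
\tr(\Phi^2Z^2)\,,\qquad \tr(\Phi Z\Phi Z)\,,\qquad N_c^{-1}\tr\Phi^2\tr Z^2\,.
\label{eq:basis6}
\end{equation}
We write the image of each basis element as a column and set $\nu=1/N_c^2$. Appendix~\ref{app:two} gives
\begin{equation}
\D=\big[2g^2-2g^4\,{\bf s}+g^6(4{\bf s}^2-2{\bf w})\big]\,{\bf h}\,,
\end{equation}
where
\begin{equation}
{\bf h}=\begin{pmatrix}6&-4&8\nu\\-1&4&-8\nu\\3&-2&6\end{pmatrix},\quad
{\bf s}=\begin{pmatrix}4&-2&4\nu\\0&2&-4\nu\\2&-2&4\end{pmatrix},\quad
{\bf w}=\begin{pmatrix}2&-2-4\nu&4\nu\\0&4\nu&0\\4&-2&4+4\nu\end{pmatrix}.
\label{eq:hsw}
\end{equation}
For $N_c=3$ the combination $(2,1,-\frac32)$ vanishes by a trace identity. It is an eigenvector of all three matrices at $\nu=1/9$, as it must be. At $\nu=0$ the single-trace eigenvalues are
\begin{equation}
(10\pm2\sqrt5)\,g^2-(34\pm10\sqrt5)\,g^4+\big(234\pm\tfrac{414}{\sqrt5}\big)g^6\,,
\end{equation}
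in agreement with the planar spectrum of \cite{B2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauge Group $SU(2)$ at Four Loops}
\label{sec:N2}

In this section $f^{abc}=\epsilon^{abc}$ and $g^2=g_{\rm YM}^2/(8\pi^2)$. The elements of ${\cal V}_0$ are the polynomials in $\phi_i\cdot\phi_j$. Each flavor multiplet occurs once, with highest-weight state
\begin{equation}
f_{xy}=(Z\cdot Z)^{(x-y-1)/2}\,(F\cdot F)^{y/2}\,.
\end{equation}
This operator contains $x-1$ fields $Z$ and $y$ fields $X$, where $x-1\ge y\ge0$ are even. Its length is $L=x+y-1$. It is an eigenstate of $\D$, and we call the eigenvalue $\gamma(x,y)$. Since $Z\cdot\check X$ annihilates $f_{xy}$, one has $h=xy$.

\subsection{An all-order relation}

The highest-weight vectors in ${\cal V}_1$ are $Z$, $[F,Z]$ and $F$, each multiplied by some $f_{xy}$. No two have the same charges, so all are eigenvectors of $G_1$. For $y\ge2$ define
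\begin{equation}
O_{xy}=\frac{[F,Z]}{F\cdot F}\,f_{xy}\,,\qquad O'_{xy}=\frac{F}{F\cdot F}\,f_{xy}\,.
\end{equation}
They satisfy $\check Xf=yO$, $\cF f=xy\,O'$ and $X\cdot O=F\cdot O'=f$. Let $\lambda_0$ be the eigenvalue of $G_0$ on $f$, and let $\lambda,\lambda'$ be those of $G_1$ on $O,O'$. Equation \eqref{eq:R1}, and \eqref{eq:R2} with $i=j=2$, become
\begin{equation}
\gamma=2g^2xy\,\frac{\lambda_0}{\lambda'}\,,\qquad
\lambda=\lambda_0\Big(1+g^2x\,\frac{\lambda_0}{\lambda'}\Big)\,.
\label{eq:lam}
\end{equation}

At each order, $G_0$, $G_1$ and $\D$ are differential operators with polynomial coefficients. After division by $f_{xy}$, the eigenvalue equations are therefore polynomial in $x$ and $y$. They extend, together with \eqref{eq:lam}, to all complex exponents.

At $y=0$ there is one more relation. Consider
\begin{equation}
O_{x-1,0}+iO'_{x,0}=(Z\cdot Z)^{(x-2)/2}\;\frac{[F,Z]+i\sqrt{Z\cdot Z}\,F}{F\cdot F}
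\label{eq:regular}
\end{equation}
near a complex point where $F\cdot F=0$ but $F\ne0$ and $Z\cdot Z\ne0$. The denominator has a simple zero there. On its zero set $F$ is a null vector orthogonal to $Z$, so $[F,Z]=-i\sqrt{Z\cdot Z}\,F$ for one branch of the square root. On this branch \eqref{eq:regular} is holomorphic, although each of the two terms has a pole. A differential operator with polynomial coefficients cannot create a pole. The two terms must therefore have the same eigenvalue:
\begin{equation}
\lambda(x-1,0)=\lambda'(x,0)\,.
\label{eq:glue}
\end{equation}

The half-BPS two-point functions are not renormalized \cite{PSZ,BBP}, so $\lambda_0(x,0)=1$. Write the term of $\gamma$ linear in $y$ as $2g^2xy\,k(x-1)$. Combining \eqref{eq:lam} and \eqref{eq:glue} gives
\begin{equation}
k(L)=\frac{1}{1+g^2L\,k(L-1)}
=\cfrac{1}{1+\cfrac{Lg^2}{1+\cfrac{(L-1)g^2}{1+\cdots}}}\;.
\label{eq:cf}
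\end{equation}
This holds at every order at which the regularization preserves supersymmetry. At large $L$ with $g^2L$ fixed, it gives $\gamma=y\big(\sqrt{1+4g^2L}-1\big)$, which is the magnon spectrum of \cite{CKW}. Below we need only the expansion
\begin{equation}
k(L)=1-Lg^2+L(2L-1)g^4-L(5L^2-7L+3)g^6+{\cal O}(g^8)\,.
\label{eq:kexp}
\end{equation}

\subsection{The four-loop spectrum}

The $l$-loop coefficient of $\gamma$ has degree at most $l+1$ in $x,y$, because $\D^{(l)}$ has at most $l+1$ derivatives. It is also symmetric in $x$ and $y$. To see this, use the identity
\begin{equation}
(X\cdot\check Z)^{2n}(Z\cdot Z)^{n-1/2}=\big((2n-1)!!\big)^2\,(F\cdot F)^n\,(Z\cdot Z)^{-n-1/2}\,.
\end{equation}
It shows that a power of the flavor generator $X\cdot\check Z$ maps $f_{xy}$ to a multiple of $f_{yx}$ whenever $x-y=2n$. Thus $\gamma(x,y)=\gamma(y,x)$ on infinitely many lines, and hence everywhere.

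Each coefficient is therefore a polynomial in $L$ and $xy$ that vanishes at $y=0$. Through four loops only three constants remain:
\begin{equation}
\gamma=2g^2xy\,k(L)+2(xy)^2\big[a_3\,g^6+(a_4L+b_4)\,g^8\big]+{\cal O}(g^{10})\,.
\label{eq:three}
\end{equation}

The constants $a_3$ and $a_4$ multiply terms of maximal degree, so they follow from \eqref{eq:H}. The classical solution that continues the state $f_{xy}$ is
\begin{equation}
q_1+iq_2=\sqrt{x\rho_1}\;e^{it/\rho_1}\,{\bf e}_1\,,\qquad
q_3+iq_4=\sqrt{y\rho_2}\;e^{it/\rho_2}\,{\bf e}_2\,,
\end{equation}
where ${\bf e}_1,{\bf e}_2$ are orthonormal color vectors. Its energy is the stationary value of
\begin{equation}
{\cal E}=\tfrac x2\big(\rho_1+\rho_1^{-1}\big)+\tfrac y2\big(\rho_2+\rho_2^{-1}\big)+2g^2xy\,\rho_1\rho_2\,.
\end{equation}
We solve $\rho_1^{-2}=1+4g^2y\rho_2$ and $\rho_2^{-2}=1+4g^2x\rho_1$ by iteration. With $L\simeq x+y$ this gives
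\begin{equation}
\frac{1}{2xy}\frac{d{\cal E}}{dg^2}=\rho_1\rho_2=1-2Lg^2+6L^2g^4-(20L^3+4Lxy)\,g^6+\dots\,.
\end{equation}
The pure powers of $L$ agree with \eqref{eq:kexp}, and we read off $a_3=0$ and $a_4=-1$.

\subsubsection*{A check at three loops}

So far this section has used no planar input. For the Konishi descendant, $(x,y)=(3,2)$, it gives $12g^2-48g^4+336g^6$, the known value.

It also tests \eqref{eq:main} on every operator of the $SU(2)$ theory. We have $SO=\phi_i^b\cp^{ib}O-\phi_i^b\cp^iO^b$ and $\phi_i\cdot\cF f_{xy}=0$, so $S=L$ on $\cF f_{xy}$. Furthermore
\begin{equation}
W=(F\cdot F)(\cF\cdot\cF)-F^ah\cF^a=(xy)^2-xy(x-1)(y-1)=xyL\,.
\end{equation}
The three-loop term of \eqref{eq:main} is thus $2xy\,L(2L-1)$, in agreement with \eqref{eq:kexp} and $a_3=0$.

\subsubsection*{The result at four loops}

The last constant is fixed by the four-loop Konishi anomalous dimension, including its non-planar part \cite{Konishi,Vel}:
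\begin{equation}
\gamma^{(4)}_{\cal K}=-2496+576\zeta_3-1440\Big(1+\frac{12}{N_c^2}\Big)\zeta_5\,.
\end{equation}
Equation \eqref{eq:three} gives $-2928+72b_4$ for this state. At $N_c=2$ we find $b_4=6+8\zeta_3-80\zeta_5$, and therefore
\begin{align}
\gamma(x,y)=2xy\Big\{&g^2-Lg^4+L(2L-1)\,g^6\nonumber\\
&-\Big[L(5L^2-7L+3)+xy\,\big(L-6-8\zeta_3+80\zeta_5\big)\Big]g^8\Big\}+{\cal O}(g^{10})\,.
\label{eq:fourloop}
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{SO(6) Sector at Two Loops}
\label{sec:so6}

We return to a general gauge group and allow all six real scalars $\phi_I$. This sector is not closed, since three scalars mix with two fermions at order $g^3$. As in \cite{GGP}, we compute the order-$g^4$ block of $\D$ that maps scalars to scalars. A two-loop eigenvalue is the expectation value of this block plus the second-order effect of the mixing.

The block is the same in all real orthonormal bases. Indeed, it could only be changed by an antisymmetric generator of order $g^2$ acting on scalars. Such a generator would be a four-leg tree, and all $SO(6)$ invariant four-leg trees are symmetric.

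\subsection{The construction}

Define $F_{IJ}=[\phi_I,\phi_J]$, $m^{ab}=\phi_I^a\phi_I^b$, and
\begin{gather}
V=F_{IJ}\cdot F_{IJ}\,,\qquad K_n=m^{ab}(\ell^n\check m)^{ab}\,,\nonumber\\
E_K=[F_{IK},\phi_I]\,,\qquad A_K=[F_{IK},\cp_I]\,,\qquad B_K=\no{[[\phi_I,\cp_K],\phi_I]}.
\end{gather}
In this notation the one-loop operator \cite{MZ,BKS} is
\begin{equation}
\D^{(1)}=F_{IJ}\cdot\cF_{IJ}+\tfrac12K_1\,.
\end{equation}
We find the two-loop operator in three steps.

\medskip
(1) \emph{Compute the six-leg terms.}
These follow from second-order perturbation theory for \eqref{eq:H}, as in the matrix model computation of \cite{KKP}. The parts of the potential that raise the energy by four and by two units are
\begin{equation}
V_4=\tfrac14g^2\,V\,,\qquad V_2=g^2\,E_K\cdot\cp_K\,.
\end{equation}
The effective Hamiltonian at second order is $\frac14[V_4,V_4^\dagger]+\frac12[V_2,V_2^\dagger]$, where the brackets now denote operator commutators. We keep the terms with a single contraction. They involve
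\begin{equation}
\frac{\partial V_4}{\partial\phi_K}=g^2E_K\,,\qquad
\frac{\partial V_2}{\partial\phi_K}=g^2\big(2A_K+B_K-[J,\phi_K]\big)\,,\qquad J=[\phi_I,\cp_I]\,,
\end{equation}
where we used the Jacobi identity. Terms containing $J$ reduce to terms with fewer legs. The six-leg part is therefore
\begin{equation}
\big(\tfrac12-\tfrac14\big)E_K\cdot\check E_K-\tfrac12\no{(2A_K+B_K)\cdot(2\check A_K+\check B_K)}.
\label{eq:sixleg}
\end{equation}

\medskip
(2) \emph{Fix the terms without a flavor trace.}
The remaining terms have at most four legs. Those without a flavor trace are $F_{IJ}\cdot\cF_{IJ}$, $L$ and the six-flavor version of $\Delta_0$. They stay independent on the SU(2) sector. There \eqref{eq:sixleg} reduces to $-2F\cdot\tilde S\cF=-2h_2+4h$, whereas \eqref{eq:main} requires $-2h_2$. We must therefore add $-2F_{IJ}\cdot\cF_{IJ}$.

\medskip
(3) \emph{Fix the flavor trace terms.}
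By \eqref{eq:d4} these have the form $\kappa_1K_1+\kappa_2K_2$. We use the primaries $\tr\phi_I\phi_I$ and $\tr\phi_I\phi_IZ$ of the two multiplets in Table~\ref{tab:data}. Their quantum numbers forbid mixing with fermions, and their two-loop anomalous dimensions are $-48$ and $-24$.

On the first operator, $K_n=12\cdot2^n$ and all other terms vanish. Write the second as ${\cal O}=d^{abc}m^{ab}Z^c$, with the cubic symmetric tensor of $SU(N_c)$. Then $\cF_{IJ}{\cal O}=0$ and $\check m^{ab}{\cal O}=16\,d^{abc}Z^c$. Using $B_K^a=(\ell m)^{ab}\cp_K^b$, we find $K_n=16$ and $\no{B_K\cdot\check B_K}=16$, while the other terms vanish. Hence
\begin{equation}
24\kappa_1+48\kappa_2=-48\,,\qquad -8+16(\kappa_1+\kappa_2)=-24\,,
\end{equation}
which gives $\kappa_1=0$ and $\kappa_2=-1$. The result is
\begin{equation}
\D^{(2)}_{\rm SO(6)}=\tfrac14E_K\cdot\check E_K-\tfrac12\no{(2A_K+B_K)\cdot(2\check A_K+\check B_K)}-2F_{IJ}\cdot\cF_{IJ}-K_2\,.
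\label{eq:so6}
\end{equation}
Here, unlike in the SU(2) sector, the quartic tensor does appear, through $K_2$.

\subsubsection*{The planar limit}

Let $\mathds{P}$ and $\mathds{T}$ be the flavor permutation and trace, and set $e=1-\mathds{P}$. In the planar limit $E_K$ becomes the word $2\phi_I\phi_K\phi_I-\phi_I\phi_I\phi_K-\phi_K\phi_I\phi_I$. The other terms of \eqref{eq:so6} become the density
\begin{equation}
-\tfrac12\{2e_{12}+\mathds{T}_{12},\,2e_{23}+\mathds{T}_{23}\}-4e_{12}-2\mathds{T}_{12}\,.
\end{equation}
After summing over sites, $\mathds{T}_{12}$, $\mathds{T}_{13}$, $\mathds{T}_{12}\mathds{T}_{23}$ and $\mathds{T}_{12}\mathds{P}_{23}$ have the coefficients $-\frac{11}2$, $1$, $-\frac14$ and $\frac12$. These agree with eq.~(32) of \cite{GGP}, whose $g^2$ is twice ours. The last three were obtained there from Feynman diagrams and were not used above.

\subsection{The dimension-four singlets}

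The singlets made of four scalars are primaries of multiplets that are long already in the free theory. They have no descendant in the SU(2) or SL(2) sector. Their one-loop anomalous dimensions at finite $N_c$ were found in \cite{APPSS,BKS}. They can be written as
\begin{equation}
{\cal O}[t]=m^{ab}\,t^{ab,cd}\,m^{cd}\,,
\end{equation}
where $t$ is an invariant operator on symmetric tensors. For example, ${\cal O}[\ell]=V$. Define
\begin{equation}
(t^\times)^{ab,cd}=\tfrac12\big(t^{ac,bd}+t^{ad,bc}\big)\,,\qquad \hat t=3t+t^\times\,,\qquad \tau_n=\tr(\ell^n\hat t\,)/N_A\,.
\end{equation}
The action of \eqref{eq:so6} is computed in Appendix~\ref{app:singlet}. Appendix~\ref{app:mix} shows that the mixing with fermions adds $\frac{16}5\tau_1\ell^2$. Through two loops, the anomalous dimensions are then the eigenvalues of the map
\begin{equation}
t\ \mapsto\ g^2\Big(4\ell\hat t+\tfrac85\tau_1\ell\Big)
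-g^4\Big(8\ell^2\hat t+8\ell(\ell\hat t\,)^\times+\big(\tfrac{12}5\tau_1+8\tau_2\big)\ell+\tfrac{24}5\tau_1\ell^2\Big)\,.
\label{eq:map}
\end{equation}
For $SU(N_c)$ take the basis $(\ell,\ell^2,1,P)$ with $P^{ab,cd}=\delta^{ab}\delta^{cd}$. The map becomes
\begin{equation}
g^2\begin{pmatrix}12&4+64\nu&10&12\\10&14&0&0\\0&-64\nu&0&0\\0&64\nu&4&24\end{pmatrix}
-g^4\begin{pmatrix}38+160\nu&34+928\nu&102&180\\66&54+64\nu&2&28\\-160\nu&-224\nu&0&0\\160\nu&352\nu&16&96\end{pmatrix}.
\label{eq:matrix}
\end{equation}
At large $N_c$ its eigenvalues are, to leading order in $\nu$,
\begin{equation}
(13\pm\sqrt{41})\,g^2-\Big(46\pm\frac{310}{\sqrt{41}}\Big)g^4\,,\qquad 24g^2-96g^4\,,\qquad \frac{-40g^2+460g^4}{N_c^2}\,.
\end{equation}
The middle expression is twice the Konishi value, as large-$N_c$ factorization requires. For $N_c=2$ one has $\ell=P-1$ and $\ell^2=P+1$. The matrix \eqref{eq:matrix} respects both relations, and the two remaining operators have
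\begin{equation}
\gamma=-6g^2+\tfrac{924}{19}\,g^4\,,\qquad \gamma=32g^2-\tfrac{4800}{19}\,g^4\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and outlook}
\label{sec:end}

We have determined the full-color dilatation operator at three loops in the SU(2) sector and at two loops on the six scalars. For gauge group $SU(2)$ we have also found the four-loop spectrum of the SU(2) sector. Up to the choice of operator basis, these results fix ultraviolet counterterms of the corresponding full-color form factors. They can thus serve as a test for unitarity or color-kinematics constructions with non-BPS operators.

We have not obtained the four-loop operator for a general gauge group. At that order $G_0$ and $G_1$ contain six-leg structures with one color loop, and the conditions used here do not fix all of them. The three-loop SL(2) sector at finite $N_c$ also remains open. A useful first step would be to compare \eqref{eq:main} with the non-planar version of the ansatz in \cite{Z2}.

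%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Color algebra for two-impurity operators}
\label{app:two}

In this appendix the fields are $N\times N$ matrices with $N=N_c$, and brackets are matrix commutators. With $\Phi=[Z,X]$ and $\check\Phi=[\check X,\check Z]$,
\begin{equation}
h=\frac1N\tr\Phi\check\Phi\,,\qquad SO=\frac1N[\phi_i,[\cp^i,O]]\,,\qquad
W=\frac2{N^3}\no{\tr\big(\Phi^2\check\Phi^2-\Phi\check\Phi\Phi\check\Phi\big)}.
\end{equation}
The $U(1)$ part decouples, so we may use the $U(N)$ completeness relation and set $\tr Z=\tr X=0$.

Let $u$ and $v$ denote left and right multiplication by $Z$, and let $p_k=\tr Z^k$. On polynomials in $u,v,p_2$ define
\begin{equation}
\nabla=\nabla_u-\nabla_v+2(u-v)\frac{\partial}{\partial p_2}\,,\qquad \nabla_uu^n=\sum_{k=0}^{n-1}p_k\,u^{n-1-k}\,,
\end{equation}
with $\nabla_v$ defined like $\nabla_u$. Let $O=\kappa X$, where $\kappa=(u-v)\sum q_{ab}u^av^b$ and $q_{ab}$ is symmetric. Write $\nabla\kappa=\sum\sigma_{ab}u^av^b$, and let $r(u)$ be $\kappa$ with $v^n$ replaced by $p_n$. For any constant matrix $\Lambda$, the completeness relation gives
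\begin{align}
\check\Phi\,\tr(\Phi O)&=2\,\nabla\big((u-v)\kappa\big)\,X\,,\label{eq:A1}\\
N\,SO&=\big[(u-v)\nabla\kappa+2r(u)-2r(v)\big]X\,,\label{eq:A2}\\
\tr(\Lambda\check\Phi)\,O&=(\nabla\kappa)\Lambda-2\sum q_{ab}\,Z^a\tr(Z^b\Lambda)\,.\label{eq:A3}
\end{align}
From \eqref{eq:A3} and $\tr(\Phi Z^a)=0$ we obtain $Wf=w(\check\Phi f/N)$, where
\begin{equation}
w(O)=\frac2{N^2}\sum\Big[\sigma_{ab}\,p_a\tr(\Phi^2Z^b)-2q_{ab}\tr\big(\Phi^2Z^{a+b}-\Phi Z^a\Phi Z^b\big)\Big]\,.
\label{eq:A4}
\end{equation}

For Table~\ref{tab:data}, take $\kappa=u-v$ and $\kappa=u^2-v^2$, so that $\nabla\kappa=2N$ and $\nabla\kappa=N(u+v)$. In the two cases we find
\begin{equation}
N^{-1}\check\Phi\tr(\Phi O)=6O,\ 4O\,;\qquad SO=4O,\ 3O\,;\qquad w(O)=4\tr(\Phi O),\ \tr(\Phi O)\,.
\end{equation}
Equation \eqref{eq:A3} with $\Lambda=\Phi$ gives $hO=2O$ and $hO=O$. In both cases $S$ annihilates the right side of \eqref{eq:A3}, so $F^aS\cF^aO=0$. Thus $M=16$ and $M=6$, and the table follows.

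The basis \eqref{eq:basis6} consists of the operators $\tr(\Phi O)$ with the following data:
\begin{equation}
\begin{array}{c|c|c}
\kappa/(u-v)&\nabla\kappa&r(u)\\ \hline
\frac12(u^2+v^2)&N(u^2-uv+v^2)+p_2&\frac12(Nu^3+p_2u-p_3)\\
uv&-N(u-v)^2&-p_2u\\
p_2/N&2p_2+2(u-v)^2/N&p_2u
\end{array}
\end{equation}
Equations \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:A4} then give ${\bf h}$, ${\bf s}$ and ${\bf w}$ in \eqref{eq:hsw}.

\section{Color algebra for the singlets}
\label{app:singlet}

Direct differentiation gives $\check m\,{\cal O}[t]=8\hat t\,m$, and hence $\check V{\cal O}[t]=96N_A\tau_1$. By covariance, $\cF_{IJ}{\cal O}[t]$ is proportional to $F_{IJ}$, and $\check E_K{\cal O}[t]$ is proportional to $\phi_K$. The constants follow from $\check V=\cF_{IJ}\cdot\cF_{IJ}=\cp_K\cdot\check E_K$:
\begin{equation}
\cF_{IJ}\,{\cal O}[t]=\tfrac85\tau_1F_{IJ}\,,\qquad \check E_K\,{\cal O}[t]=16\tau_1\phi_K\,.
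\end{equation}
At most one more derivative is needed for each term of \eqref{eq:so6}. The normal-ordered structures map $t$ to
\begin{equation}
\begin{array}{c|c|c|c|c|c|c}
F_{IJ}\cdot\cF_{IJ}&K_n&E\cdot\check E&A\cdot\check A&B\cdot\check A&A\cdot\check B&B\cdot\check B\\ \hline
\frac85\tau_1\ell&8\ell^n\hat t&16\tau_1\ell&\frac85\tau_1\ell&8\tau_1\ell^2&8\tau_2\ell&16\ell(\ell\hat t\,)^\times
\end{array}
\end{equation}
Therefore $\D^{(2)}_{\rm SO(6)}$ maps $t$ to
\begin{equation}
-8\ell^2\hat t-8\ell(\ell\hat t\,)^\times-\big(\tfrac{12}5\tau_1+8\tau_2\big)\ell-8\tau_1\ell^2\,.
\label{eq:block}
\end{equation}

To pass from \eqref{eq:map} to \eqref{eq:matrix} we use
\begin{equation}
\ell^\times=-\tfrac12\ell\,,\quad(\ell^2)^\times=\ell^2-\tfrac12\ell\,,\quad 1^\times=\tfrac12(1+P)\,,\quad P^\times=1\,,\quad \ell P=2P\,.
\end{equation}
For $SU(N_c)$, the eigenvalues of $\ell$ on traceless symmetric tensors are $1$ and $\pm2/N_c$. This gives
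\begin{equation}
\ell^3=\ell^2+4\nu(\ell-1+P)\,,\qquad \tr\ell^n/N_A=-1,\ 3,\ 1,\ 1+24\nu\quad(n=1,2,3,4)\,.
\end{equation}

\section{Mixing with fermions}
\label{app:mix}

We extract the order-$g^3$ matrix element from the classical supersymmetry variations, following the idea of \cite{GGR}. Let $\Gamma_I$ be antisymmetric $4\times4$ matrices with $\Gamma_I\Gamma_J^\dagger+\Gamma_J\Gamma_I^\dagger=2\delta_{IJ}$. Let $\Gamma_{IJ}$ and $\Gamma_{IJK}$ be their antisymmetrized alternating products. In the normalization of \eqref{eq:Q}, and up to phases that will drop out,
\begin{equation}
Q_{A\alpha}\phi_I=\tfrac1{\sqrt2}(\Gamma_I^\dagger\psi_\alpha)_A\,,\qquad
Q_{A\alpha}\psi^B_\beta=\tfrac g4\,\epsilon_{\alpha\beta}(\Gamma_{IJ})^B{}_A\,F_{IJ}\,.
\end{equation}

At order $g^3$, the operators ${\cal O}[t]$ mix only with the singlets of length three. These are
\begin{equation}
Y=(\Gamma_K^\dagger)_{AB}\,\phi_K\cdot[\psi^A_+,\psi^B_-]\,,\qquad \|Y\|^2=48N_A\,,
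\end{equation}
and its conjugate. The operator $C^{AB}=(\Gamma_{IJK})^{AB}\phi_I\cdot F_{JK}$ is the leading part of a Konishi descendant. Using $\Gamma_{IJK}\Gamma_I^\dagger=4\Gamma_{JK}$ and $\Gamma_J^\dagger\Gamma_{JK}=5\Gamma_K^\dagger$, we find
\begin{equation}
Q_{B-}C^{AB}=6\sqrt2\,(\Gamma_{JK}\psi_-)^A\cdot F_{JK}\,,\qquad
Q_{A+}Q_{B-}C^{AB}=60\,Y+12\sqrt2\,g\,V\,.
\end{equation}
So $Y+\frac{\sqrt2}5gV$ is an eigenstate with eigenvalue $12g^2$, up to terms of length two and terms of order $g^2$. The four-scalar component of its eigenvalue equation shows that the order-$g^3$ vertex maps
\begin{equation}
Y\ \mapsto\ \tfrac{\sqrt2}5\,\big(12-\D^{(1)}\big)V\,.
\end{equation}

Now take a normalized one-loop eigenstate ${\cal O}$ with eigenvalue $\gamma^{(1)}$. Its second-order shift from $Y$ and the conjugate of $Y$ is
\begin{equation}
2\cdot\frac{2}{25}\cdot\frac{(\gamma^{(1)}-12)^2\,|\langle V|{\cal O}\rangle|^2}{48N_A\,(\gamma^{(1)}-12)}
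=\frac{\langle{\cal O}|(\D^{(1)}-12)V\check V|{\cal O}\rangle}{300N_A}\,.
\end{equation}
We have $(\D^{(1)}-12)V=10\,{\cal O}[\ell^2]$ and $\check V{\cal O}[t]=96N_A\tau_1$. The shift is therefore reproduced by the map $t\mapsto\frac{16}5\tau_1\ell^2$. Adding this to \eqref{eq:block} gives \eqref{eq:map}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
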